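# Forbidden solitonic cascade in weakly coupled spin-imbalanced superfluid Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton in a three-dimensional superfluid normally breaks up into vortex rings and lines. Simulations of small Fermi clouds indicate that unpaired particles in the core interrupt this cascade, but they cannot tell whether the effect survives in wide clouds and at long times. Here we prove that it does, for the isotropic gas in the weak-coupling (Andreev) limit of Bogoliubov–de Gennes theory. We bound the energy of an arbitrary state from below in terms of its Andreev levels. Each unpaired particle costs at least $2\Delta_0/\pi\approx0.637\Delta_0$, where $\Delta_0$ is the bulk gap, while a planar soliton can store it for less than $0.68\Delta_0$. As a consequence, once more than 68% of the soliton's zero-energy band is filled, the defect keeps a size proportional to the cross-section of the cloud at all times. In a wide cloud it cannot shrink to a vortex ring or line. The threshold is independent of the width and lies within 7% of the best that energy and spin conservation can give.

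---

Superfluids support defects of different dimensionality. The order parameter can vanish on a surface, forming a dark soliton, or on a curve, forming a vortex. In three dimensions the surface is fragile: it bends, tears, and leaves a few vortices behind. This cascade has been imaged in a resonant Fermi gas [1]. Fermions, however, offer a way to change its course. A particle without a partner of opposite spin costs the energy $\Delta_0$ in the bulk, but it can occupy an Andreev level of nearly zero energy inside a soliton.

Wlazłowski, Sekizawa, Marchwiany and Magierski [2] simulated a trapped unitary gas of several hundred atoms. They found that with growing polarization the cascade ends at a vortex line, a vortex ring, or the soliton itself. They attributed this to the cost of compressing the unpaired particles into a smaller defect. Suppression of snaking was also obtained in an effective field theory [3] and in Bogoliubov–de Gennes (BdG) simulations [4]. The latter reached times $150\hbar/\varepsilon_F$, and the required imbalance grew with the width of the box. Later numerical work found long-lived polarized nodal surfaces, called ferrons [5], and related states in a Ginzburg–Landau model [6]. These studies leave open whether a fixed amount of spin per unit area blocks the cascade for all widths, all times and finite perturbations. Here we show that it does at weak coupling, by turning the energy argument of Ref. [2] into an inequality.

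We use BdG theory in the Andreev approximation [7,8], its standard form for $\Delta_0\ll\varepsilon_F$. The gas has a spherical Fermi surface and fills an infinite tube of arbitrary cross-sectional area $A$, with specular or periodic walls. We set $\hbar=v_F=\Delta_0=1$, so the unit of length is $\hbar v_F/\Delta_0$. Quasiparticles move along classical trajectories $\ell$, whose total number is

$$\int d\ell=M_0=\frac{k_F^2A}{4\pi}.$$

The trajectories are coupled through the complex field $\Delta(\mathbf r,t)$, on which we impose no symmetry. At each instant a trajectory carries Andreev levels $0\le\varepsilon_j<1$, with spin-up occupations $0\le n_j\le1$. We write $M=N_\uparrow-N_\downarrow$, and $E$ for the grand-canonical energy above the uniform ground state. All proofs are given in the Supplementary Material.

Our tool is the following bound. Define

$$f_0(\varepsilon)=\frac2\pi\left(\sqrt{1-\varepsilon^2}-\varepsilon\arccos\varepsilon\right),\qquad f_1(\varepsilon)=f_0(\varepsilon)+\varepsilon. \tag{1}$$

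Then every state, in or out of equilibrium, satisfies

$$E\ge\int d\ell\sum_j\left[(1-n_j)f_0(\varepsilon_j)+n_jf_1(\varepsilon_j)\right]+M_c, \tag{2}$$

where $M_c$ is the number of spin-up quasiparticles above the gap. Thus $f_0\ge0$ is the minimal price of creating a level, and $f_1$ is the price of creating and filling it. Since $f_1$ increases from $2/\pi$ to $1$,

$$E\ge\frac2\pi M. \tag{3}$$

The functions (1) are known from the inverse-scattering treatment of one-dimensional fermion bags [9,10]. We use that method on each trajectory of a three-dimensional, time-dependent state.

Two known cases show that little is lost in Eq. (2). A trajectory with $\Delta=\tanh s$ saturates it and gives the one-dimensional soliton energy $2/\pi$ [9,11]. A normal segment of large length $L$ has a flat level density $2L/\pi$. Since $\int_0^1f_0\,d\varepsilon=1/4$, the bound gives $L/2\pi$, which is exactly the lost condensation energy.

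We now turn to the planar soliton. Every trajectory crossing it carries one zero mode, so it holds up to $M_0$ unpaired particles at no extra cost. We call $\nu=M/M_0$ the filling. It cannot saturate Eq. (3), because trajectories with different inclinations see different widths. Nevertheless it comes close. For $\Delta=\tanh(9z/5)$ and any $0\le\nu\le1$ we prove

$$\frac2\pi\le\frac{E}{M_0}<0.68. \tag{4}$$

Relaxing the profile only lowers $E$. The narrow margin between Eqs. (3) and (4) is all the energy that a filled soliton can spend on its decay.

To measure the size of a defect of unknown shape, define

$$U_\varepsilon(\mathbf r)=\left(\varepsilon^2-|\Delta|^2+|\nabla\Delta|\right)_+, \tag{5}$$

where $x_+=\max(x,0)$, and call the region $U_\varepsilon>0$ the *core*. For $\varepsilon<1$ it excludes the bulk, weak sound waves and the far flow field of a vortex.

**Theorem.** Let the initial state have $M=\nu M_0$ and $E\le eM_0$. Let the evolution conserve $M$ and not increase $E$. For $0<\varepsilon\le1$ put

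$$\eta=\frac{\nu f_1(\varepsilon)-e}{f_1(\varepsilon)-2/\pi}. \tag{6}$$

Then the following statements hold at all times.

1. At least $\eta M_0$ spin-up quasiparticles occupy Andreev levels below $\varepsilon$.
2. The core satisfies
$$\int U_\varepsilon\,d^3r\ge\frac{\pi A}{2\arcsin\varepsilon}\left[\nu f_1(\varepsilon)-e\right]. \tag{7}$$
3. Suppose in addition that the evolution follows the collisionless Andreev equations, and that no trajectory initially carries more than one excess spin. Then at least a fraction $\eta$ of all trajectories meet the core. Every surface separating the core from both ends of the tube has area at least $2\eta A$.

Whenever $\nu>e$, these bounds are positive for some $\varepsilon<1$. By Eq. (4), **every filling $\nu>0.68$ keeps a core proportional to $A$ forever**. A vortex ring or a vortex line has a core proportional only to the linear size of the cloud, so neither can be the final product in a wide cloud. Perturbations need not be small: one that adds the energy $\delta\,M_0$ merely replaces $0.68$ by $0.68+\delta$. Statements 1 and 2 also allow dissipation and redistribution of spin among trajectories.

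At full filling the constants are substantial. Taking $\varepsilon=1$ shows that more than 88% of the unpaired particles stay bound. Taking $\varepsilon=1/\sqrt2$ gives

$$\eta>0.74,\qquad \int U_\varepsilon\,d^3r>0.24A.$$

In collisionless evolution the surface enclosing the core, initially of area $2A$, therefore never falls below $1.48A$. Vortices with core radius $r_c$ would need a total length $L\ge1.48A/(2\pi r_c)$. In a cylinder of radius $R$, this excludes a vortex along the diameter for $R>2.8\,r_c$ and a circular ring for $R>8.5\,r_c$.

One might suspect that the surviving core is just a droplet of normal gas. The spectrum rules this out. Let $\mathcal N(\varepsilon)$ count the Andreev levels up to $\varepsilon$ on all trajectories, and put $w(\varepsilon)=(1/\sqrt2-\varepsilon)_+-f_0(\varepsilon)$. Equation (2) gives

$$\int w\,d\mathcal N\ge\frac{M}{\sqrt2}-E. \tag{8}$$

For the filled soliton the right side exceeds $0.027M_0$ at all times. The left side vanishes for a flat density of states, such as that of a macroscopic normal droplet. It is nonpositive whenever $\mathcal N(\varepsilon)/\varepsilon$ is nondecreasing. Hence the spectrum always retains an excess of low-energy levels proportional to $A$. This is the spectral signature of a nodal surface.

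The threshold has a simple origin. Releasing an unpaired particle into the bulk costs at least $1$, while destroying the soliton returns only $e/\nu$ per particle, with $e=E/M_0$. For $\nu<e$, the same $E$ and $M$ are carried by a dilute gas of free quasiparticles spread along the tube, so these conservation laws permit complete decay. Every real sign-changing profile has $e\ge2/\pi$. The optimal threshold therefore lies between $2/\pi$ and $0.68$.

The same two numbers bracket the Zeeman field $h_{c1}=\inf E/M$ at which the uniform superfluid stops being the ground state. Domain-wall estimates of this field have been obtained numerically for planar profiles [12,13]. The lower bound $h_{c1}\ge2/\pi$ holds here for all three-dimensional textures.

The theorem has definite limits. It is a mean-field, weak-coupling result, and its constants do not apply at unitarity. It forbids the cascade but does not establish linear stability, since ripples and holes of limited total area remain allowed. The tube also lacks the ends and the outer normal shell of a harmonic trap, through which the soliton or its spin may escape [2]. The natural test is a long box trap on the BCS side of the resonance, with the core loaded through a repulsive barrier as in Refs. [2,4]. For a soliton prepared near its minimal energy, about $0.68\,k_F^2/4\pi$ unpaired atoms per unit area should block the cascade however wide the box is made.

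---

## Supplementary Material for: "Forbidden solitonic cascade in weakly coupled spin-imbalanced superfluid Fermi gas"

### Framework

We identify each trajectory with its reverse. The direction cosine $c=|v_z|$ is conserved at the walls, so almost every trajectory runs from one end of the tube to the other. We label it by $c$ and by its position and azimuth at $z=0$:

$$\int d\ell=\frac{M_0}{A}\int_Ad^2r_\perp\int_0^12c\,dc\int_0^{2\pi}\frac{d\varphi}{2\pi}.$$

Let $s$ be the arc length, so that $ds=dz/c$. Liouville's theorem gives, for any function $U\ge0$ and any piecewise smooth surface $S$,

$$\int d\ell\int U\,ds=\frac{2M_0}{A}\int U\,d^3r,\qquad \int d\ell\;\#(\ell\cap S)=\frac{M_0}{A}|S|. \tag{S1}$$

The second identity is Crofton's formula. It says that the flux of trajectories per unit area is the same through every surface element.

The Andreev Hamiltonian on a trajectory and its square are

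$$H=\begin{pmatrix}-i\partial_s&\Delta\\ \Delta^*&i\partial_s\end{pmatrix},\qquad H^2=-\partial_s^2+1+V,\qquad V=\begin{pmatrix}|\Delta|^2-1&-i\Delta'\\ i\Delta'^*&|\Delta|^2-1\end{pmatrix}. \tag{S2}$$

We consider states with $V\in L^2$ on almost every trajectory, that is, with finite Ginzburg–Landau energy along it. The phases at the two ends are arbitrary. The opposite direction of motion is governed by $-\sigma_zH\sigma_z$. Each eigenvalue of $H$ in $(-1,1)$ therefore gives one spin-degenerate level $\varepsilon_j$, equal to its modulus.

The mean-field energy is $E=\langle\hat H_{\rm BdG}[\Delta]\rangle+\int|\Delta|^2d^3r/g$, with attraction $g>0$. For a fixed fermion state, this expression is minimized by the self-consistent $\Delta$. Writing $\hat H_{\rm BdG}$ in terms of its instantaneous quasiparticles gives $E=\int E_\ell\,d\ell$ and $M=\int m_\ell\,d\ell$, with

$$E_\ell=\mathcal E_\ell+\sum_\alpha\varepsilon_\alpha(n_{\alpha\uparrow}+n_{\alpha\downarrow}),\qquad m_\ell=\sum_\alpha(n_{\alpha\uparrow}-n_{\alpha\downarrow}). \tag{S3}$$

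Here $\alpha$ includes the continuum $\varepsilon_\alpha\ge1$. The occupations are expectation values, so no adiabatic assumption is made.

The vacuum energy $\mathcal E_\ell$ consists of $-\mathrm{Tr}|H|$ and the $|\Delta|^2/g$ term. Eliminating $g$ by the bulk gap equation gives the standard determinant form [8]. With $\Omega=\sqrt{1+\omega^2}$,

$$\mathcal E_\ell=\frac1\pi\int_0^\infty J(\Omega)\,d\omega,\qquad J=\frac1\Omega\int(|\Delta|^2-1)\,ds-\ln\det\frac{H^2+\omega^2}{-\partial_s^2+\Omega^2}. \tag{S4}$$

Let $K=(-\partial_s^2+\Omega^2)^{-1/2}V(-\partial_s^2+\Omega^2)^{-1/2}$. The first term of $J$ equals $\mathrm{Tr}K=\int\mathrm{tr}V\,ds/2\Omega$, so

$$J=\mathrm{Tr}\left[K-\ln(1+K)\right].$$

This is well defined for all $V\in L^2$ and $\Omega>1$. Indeed, $1+K>0$ and $\mathrm{Tr}K^2\le\int\mathrm{tr}V^2ds/4\Omega^3$.

The time-dependent equations conserve $E$ and $M$. In the collisionless Andreev equations, each trajectory evolves under its own spin-conserving Hamiltonian in the common field $\Delta$. In that case every $m_\ell$ is conserved as well.

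### Trace inequality

First let $V$ be a smooth, compactly supported Hermitian matrix potential. Let $-\kappa_j^2$ be the negative eigenvalues of $-\partial_s^2+V$, counted with multiplicity. Let $\mathsf A(k)$ be its Jost matrix and $\rho(k)=\ln|\det\mathsf A(k)|$. Laptev and Weidl [14] proved that $\rho(k)\ge0$ for real $k$, and that for $\Omega>\max_j\kappa_j$

$$\ln\det\mathsf A(i\Omega)=\sum_j\ln\frac{\Omega-\kappa_j}{\Omega+\kappa_j}+\frac1\pi\int_{-\infty}^{\infty}\frac{\Omega\,\rho(k)}{\Omega^2+k^2}\,dk,$$

$$\frac12\int\mathrm{tr}V\,ds=-2\sum_j\kappa_j+\frac1\pi\int_{-\infty}^{\infty}\rho(k)\,dk.$$

The Jost–Pais identity [15] states that $\det\mathsf A(i\Omega)=\det(1+K)$. Dividing the second formula by $\Omega$ and subtracting the first, we obtain

$$J=2\sum_j\left[\operatorname{artanh}\frac{\kappa_j}{\Omega}-\frac{\kappa_j}{\Omega}\right]+\frac1\pi\int_{-\infty}^{\infty}\frac{k^2\rho(k)\,dk}{\Omega(\Omega^2+k^2)}. \tag{S5}$$

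Every term is nonnegative, so $J$ is at least the sum over the $N$ lowest eigenvalues, for any $N$.

Now approximate the potential (S2) in $L^2$ by such potentials, at fixed $\Omega>1$. Its spectrum lies above $-1$, so the approximants eventually have all $\kappa_j<\Omega$. The operators $K$ converge in Hilbert–Schmidt norm. Hence $J$ converges, and so do the $N$ lowest eigenvalues. Letting $N\to\infty$ afterwards shows that $J$ is at least the first sum in Eq. (S5), with $\kappa_j=\sqrt{1-\varepsilon_j^2}$.

It remains to integrate over $\omega$. Put $I(\kappa)=\int_0^\infty[\operatorname{artanh}(\kappa/\Omega)-\kappa/\Omega]\,d\omega$. The substitution $y=\omega/\Omega$ gives

$$I'(\kappa)=\kappa^2\int_0^\infty\frac{d\omega}{\Omega(\Omega^2-\kappa^2)}=\int_0^1\frac{\kappa^2\,dy}{1-\kappa^2+\kappa^2y^2}=\frac{\kappa\arcsin\kappa}{\sqrt{1-\kappa^2}}.$$

Since $I(0)=0$, we have $I(\kappa)=\kappa-\sqrt{1-\kappa^2}\arcsin\kappa$. Therefore

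$$\mathcal E_\ell\ge\frac2\pi\sum_jI(\kappa_j)=\sum_jf_0(\varepsilon_j). \tag{S6}$$

Let $n^c_\ell$ be the number of spin-up quasiparticles in the continuum. Inserting Eq. (S6) into Eq. (S3) and dropping the spin-down terms yields

$$E_\ell\ge\sum_j\left[(1-n_j)f_0(\varepsilon_j)+n_jf_1(\varepsilon_j)\right]+n_\ell^c,\qquad m_\ell\le\sum_jn_j+n_\ell^c. \tag{S7}$$

Integrating the first inequality over $\ell$ proves Eq. (2). Since $f_1'(\varepsilon)=(2/\pi)\arcsin\varepsilon\ge0$, we also obtain $E_\ell\ge(2/\pi)m_\ell$, which proves Eq. (3).

### Initial state preparation

Take the quasiparticle vacuum of $\Delta=\tanh(Bz)$ and occupy each spin-up zero mode with probability $\nu$. Then $m_\ell=\nu$. By the minimum property stated above Eq. (S3), the energy of this state is at most $\int\mathcal E_\ell\,d\ell$.

Every real profile joining $-1$ to $1$ has a zero mode, proportional to $\exp(-\int^s\Delta)$. The lower bound in Eq. (4) thus follows from Eq. (S6). We now prove the upper bound.

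A trajectory sees $\Delta=\tanh(bs)$ with $b=Bc$. Denote its vacuum energy by $\mathcal E(b)$, and put $X(b)=b\,[\mathcal E(b)-2/\pi]\ge0$. Then

$$\frac{E}{M_0}\le\int_0^12c\,\mathcal E(Bc)\,dc=\frac2\pi+\frac2{B^2}\int_0^BX(b)\,db. \tag{S8}$$

In the variable $x=bs$, the operator $H^2$ splits into two Pöschl–Teller problems with potentials $-\lambda(\lambda+1)\operatorname{sech}^2x$, where $\lambda=1/b$ and $\lambda=1/b-1$. With $q=\Omega/b$, each has $\mathrm{Tr}K=-\lambda(\lambda+1)/q$ and the textbook Jost function

$$\det(1+K)=\frac{\Gamma(q)\Gamma(q+1)}{\Gamma(q-\lambda)\Gamma(q+\lambda+1)}=\prod_{n\ge0}\frac{(q+n-\lambda)(q+n+\lambda+1)}{(q+n)(q+n+1)}.$$

*Exact values.* For $b=1/N$ with integer $N$, the product reduces to $\prod_{j=1}^\lambda(q-j)/(q+j)$. Hence

$$X(1/N)=\frac{4}{\pi N}\sum_{j=1}^{N-1}I(j/N).$$

Taking $N=1$, $N=2$ and $N\to\infty$ gives

$$X(1)=0,\qquad X(\tfrac12)=\frac1\pi-\frac1{2\sqrt3},\qquad X(0)=\frac4\pi\int_0^1I\,d\kappa=\frac3\pi-\frac\pi4. \tag{S9}$$

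*Sign of the third derivative.* For general $b$, apply Frullani's integral to each factor of the product:

$$-\ln\det(1+K)=\int_0^\infty\frac{dt}{t}\,e^{-qt}\,\frac{\cosh[(\lambda+\frac12)t]-\cosh(t/2)}{\sinh(t/2)}.$$

Add the two values of $\lambda$, set $t=b\tau$, and use $\int_0^\infty e^{-\Omega\tau}d\omega=K_1(\tau)$, the modified Bessel function. With $\chi(x)=x\coth x$, the result is

$$b\,\mathcal E(b)=\frac2\pi\int_0^\infty\frac{d\tau}{\tau}K_1(\tau)\left[\frac{2(\cosh\tau-1)}{\tau}\,\chi\!\left(\frac{b\tau}2\right)-\tau\right].$$

Thus $X$ is smooth for $b>0$, and it is continuous at $b=0$ by monotone convergence. Since $X\ge0$ and $X(1)=0$, also $X'(1)=0$. Moreover, for $x>0$,

$$\chi'''(x)=\frac{3\sinh2x-2x(2+\cosh2x)}{\sinh^4x}=-\frac1{\sinh^4x}\sum_{n\ge2}\frac{(2n-2)(2x)^{2n+1}}{(2n+1)!}<0.$$

It follows that $X'''<0$.

*Integration.* A quadratic interpolant of $X$ with nodes $b_1,b_2,b_3$ has the remainder $X'''(\zeta)\prod_i(b-b_i)/6$ for some intermediate point $\zeta$.

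The interpolant with nodes $0,\frac12,\frac12$ therefore lies above $X$ for $b\ge0$. Because $\int_0^{3/4}b(b-\frac12)\,db=0$, its integral over $[0,\frac34]$ does not involve $X'(\frac12)$, and

$$\int_0^{3/4}X\,db\le\frac3{16}X(0)+\frac9{16}X(\tfrac12).$$

The interpolant with nodes $\frac12,1,1$ is $4X(\frac12)(b-1)^2$. It lies above $X$ for $b\ge\frac12$, so

$$\int_{3/4}^{9/5}X\,db\le\frac43\left[\left(\frac45\right)^3+\left(\frac14\right)^3\right]X(\tfrac12)=0.7035\,X(\tfrac12).$$

Equation (S9) gives $X(0)<0.16954$ and $X(\frac12)<0.02964$. With $B=9/5$, Eq. (S8) becomes

$$\frac E{M_0}\le\frac2\pi+\frac{50}{81}\left[\frac3{16}X(0)+1.266\,X(\tfrac12)\right]<0.6795.$$

This proves Eq. (4).

### Bounds on the evolution

Because $f_0\ge0$ and $f_1$ increases to $1$, Eq. (S7) implies at each instant

$$f_1(\varepsilon)\,m_\ell-E_\ell\le\sum_{\varepsilon_j<\varepsilon}n_j\left[f_1(\varepsilon)-f_1(\varepsilon_j)\right]. \tag{S10}$$

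By the conservation laws, the integral of the left side over $\ell$ is at least $M_0[\nu f_1(\varepsilon)-e]$ at all times.

*Statement 1.* Each bracket in Eq. (S10) is at most $f_1(\varepsilon)-2/\pi$. Integrating over $\ell$ gives $\int d\ell\sum_{\varepsilon_j<\varepsilon}n_j\ge\eta M_0$.

*Statement 2.* Convexity of $\arcsin$ on $[0,1]$ gives

$$f_1(\varepsilon)-f_1(\varepsilon_j)\le\frac{\arcsin\varepsilon}{\pi\varepsilon}\left(\varepsilon^2-\varepsilon_j^2\right)\le\frac{\arcsin\varepsilon}{\pi}\sqrt{\varepsilon^2-\varepsilon_j^2}.$$

The eigenvalues of the matrix $V$ are $|\Delta|^2-1\pm|\Delta'|$, and $|\Delta'|\le|\nabla\Delta|$. Hence

$$H^2-\varepsilon^2\ge-\partial_s^2-U_\varepsilon. \tag{S11}$$

The sharp Lieb–Thirring inequality [16] states that the negative eigenvalues $-\gamma_j^2$ of a scalar operator $-\partial_s^2-U$ with $U\ge0$ satisfy $\sum_j\gamma_j\le\frac12\int U\,ds$. Applying it to both spinor components and using the min–max principle, we find

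$$\sum_{\varepsilon_j<\varepsilon}\sqrt{\varepsilon^2-\varepsilon_j^2}\le\int U_\varepsilon\,ds.$$

Inserting these estimates into Eq. (S10), with $n_j\le1$, and using Eq. (S1) gives

$$M_0\left[\nu f_1(\varepsilon)-e\right]\le\frac{\arcsin\varepsilon}{\pi}\,\frac{2M_0}{A}\int U_\varepsilon\,d^3r.$$

This is Eq. (7).

*Statement 3.* If a trajectory misses the core, Eq. (S11) shows that it has no level below $\varepsilon$. Equation (S10) then gives $f_1(\varepsilon)m_\ell-E_\ell\le0$. On every other trajectory we use $E_\ell\ge(2/\pi)m_\ell$ and the conserved bound $m_\ell\le1$ to obtain

$$f_1(\varepsilon)\,m_\ell-E_\ell\le f_1(\varepsilon)-\frac2\pi.$$

Integrating over $\ell$ shows that at least $\eta M_0$ trajectories meet the core. Each of them crosses a separating surface $S$ at least twice. Equation (S1) then yields $|S|\ge2\eta A$.

*Equation (8).* Put $h=1/\sqrt2$. From Eq. (S7),

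$$h\,m_\ell-E_\ell\le\sum_j\left[n_j(h-\varepsilon_j)-f_0(\varepsilon_j)\right]\le\sum_jw(\varepsilon_j),$$

and integration over $\ell$ proves Eq. (8). A flat density of states contributes nothing, since

$$\int_0^1w\,d\varepsilon=\frac{h^2}{2}-\frac14=0.$$

As $w(1)=0$, this also gives $\int_0^1\varepsilon\,w'\,d\varepsilon=0$. Consequently,

$$\int w\,d\mathcal N=-\int_0^1\varepsilon\,w'(\varepsilon)\left[\frac{\mathcal N(\varepsilon)}{\varepsilon}-\frac{\mathcal N(h)}{h}\right]d\varepsilon.$$

Below $h$ we have $w'=-(2/\pi)\arcsin\varepsilon<0$, and above $h$ we have $w'=(2/\pi)\arccos\varepsilon>0$. If $\mathcal N(\varepsilon)/\varepsilon$ is nondecreasing, the bracket has the same sign as $w'$, and $\int w\,d\mathcal N\le0$. Every such state has $E\ge M/\sqrt2$, so it cannot be reached from the filled soliton.
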